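\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{example}{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[Subdirect sums and relative $g$-numbers]{Subdirect Sums of Polytopes and a Theorem of Braden and MacPherson}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $P\subset\R^d$ be a convex polytope of dimension $d$. Stanley \cite{S1}
attached a polynomial $g(P)=\sum g_i(P)q^i$ to its face lattice, and showed
that the coefficients are nonnegative when $P$ is {\em rational}, that is,
when its vertices lie in $\Q^d$. Kalai \cite{Kal} then conjectured that every
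face $F$ of $P$ satisfies the coefficientwise inequality
\[g(P)\ge g(F)g(P/F),\]
where $P/F$ is the quotient polytope. Braden and MacPherson \cite{BM} settled
the rational case by introducing {\em relative $g$-polynomials} $g(P,F)$
(see \S 2). Their main theorem says that the coefficients $g_i(P,F)$ are
nonnegative for rational $P$.

We give a short proof of this theorem, by showing that {\em relative
$g$-numbers are ordinary $g$-numbers of other polytopes}. Let $F$ be nonempty
and let $0\le i\le d/2$. Put the origin in the relative interior of $F$, and
take a simplex $\Delta$ of dimension $d-2i$, centered at the origin, in a
complementary subspace. Theorem \ref{identity} states that
\[g_i(P,F)=g_{d-i}\bigl(\conv(P\cup\Delta)\bigr).\]
The proof needs only the recursive definitions, Euler's relation, and a list of
the faces of $\conv(P\cup\Delta)$. The theorem of Braden and MacPherson follows
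on applying Stanley's inequality to this polytope. Karu \cite{Ka1} extended
Stanley's inequality to all polytopes, so the nonrational case follows in the
same way.

The earlier proofs go through sheaves. In \cite{BM}, the intersection homology
sheaf of a toric variety is restricted to an orbit closure and split by means
of a resolution and the decomposition theorem, and the $g_i(P,F)$ appear as
multiplicities. This argument was carried over to sheaves on fans in
\cite{BBFK,BL}; see \cite{B} for a survey. There the splitting is easier, and
the hard Lefschetz theorem of \cite{Ka1} identifies the stalks. More recently,
Stapledon \cite{Sta} showed that $g(P,F)$ encodes a local $h$-polynomial, so
that its nonnegativity also follows from the relative hard Lefschetz theorem
for fans \cite{Ka2}. Our one nonelementary input is the numerical inequality
$g(Q)\ge 0$ for a single polytope $Q$. This is the case $F=P$ of the theorem,
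known a decade before \cite{BM}, and all of the proofs above rely on the theory
behind it. Everything that they need in addition is replaced here by a count of
faces.

Several ingredients come from earlier work. The polytope $\conv(P\cup\Delta)$
is one of McMullen's {\em subdirect sums} \cite{M}; when $F$ is a vertex, it is
an iterated one-point suspension \cite{JL}. Proposition \ref{recursion} is a
form of Stapledon's description of $g(P,F)$, which we prove directly. The last
step moves a coefficient to the middle degree by multiplying by
$1+q+\dots+q^m$. This is a numerical version of the Clebsch--Gordan rule, and a
similar device is used to compare the strong and weak Lefschetz properties of
graded algebras \cite{HW}. As far as we know, Theorem \ref{identity} and the
resulting proof are new.

In \S 1 we collect the facts about $g(P)$ that will be needed. The theorem is
stated in \S 2, together with Kalai's inequality. Its proof occupies \S\S 3--4.

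\section{Ordinary $g$-polynomials}

We write $G\le P$ when $G$ is a face of $P$. Both $P$ and the empty face, of
dimension $-1$, are allowed. The quotient $P/G$ is a polytope of dimension
$\dim P-\dim G-1$ whose face lattice is the interval $[G,P]$. In particular
$P/P=\emptyset$. Euler's relation for $P/K$ says that
\[\sum_{K\le G\le P}(-1)^{\dim G}=0\qquad\text{for } K<P.\]

Put $g(\emptyset)=1$. For $P$ of dimension $d\ge0$, put
\[h(P)=\sum_{G<P}(q-1)^{d-\dim G-1}g(G),\]
and let $g(P)$ be the sum of the terms of degree at most $d/2$ in $(1-q)h(P)$.
We will also use the reversed polynomial
\[g^*(P)=q^{\dim P+1}g(P)(1/q).\]
The next two propositions are standard (for the first, see
\cite[Theorem 2.4]{S1}). We include their short proofs.

\begin{prop}[Dehn--Sommerville relations]\label{DS}
For a polytope $P$ of dimension $d$,
\begin{equation}\label{DSeq}
g^*(P)=\sum_{G\le P}(q-1)^{d-\dim G}g(G).
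\end{equation}
When $P\ne\emptyset$, this says that $(q-1)h(P)=g^*(P)-g(P)$.
\end{prop}
\begin{proof}
Both sides of \eqref{DSeq} are $1$ if $P=\emptyset$. Otherwise let
$H=(q-1)h(P)$. Induction on $d$ and Euler's relation give
\begin{align*}
q^{d+1}H(1/q)&=\sum_{G<P}(1-q)^{d-\dim G}g^*(G)\\
&=\sum_{K<P}(q-1)^{d-\dim K}g(K)\sum_{K\le G<P}(-1)^{d-\dim G}=-H.
\end{align*}
The terms of $H$ of degree at most $d/2$ add up to $-g(P)$, so this
antisymmetry forces $H=g^*(P)-g(P)$.
\end{proof}

\begin{prop}\label{pyramid}
If $P'$ is a pyramid over $P$, then $g(P')=g(P)$.
\end{prop}
\begin{proof}
If $P=\emptyset$, then $P'$ is a point and $g(P')=1$. Otherwise, the proper
faces of $P'$ are the faces of $P$ and the pyramids over the proper faces of
$P$. By \eqref{DSeq} and induction, $h(P')=g^*(P)+h(P)$. Hence
$(1-q)h(P')=g(P)-qg^*(P)$. All terms of $qg^*(P)$ have degree greater than
$(\dim P')/2$, so $g(P')=g(P)$.
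\end{proof}

Apart from basic facts about polytopes, the following is the only result that
we use without proof.

\begin{thm}[Stanley, Karu]\label{SK}
For every polytope $Q$ and every $k$, we have $g_k(Q)\ge0$.
\end{thm}

For rational $Q$ this is in \cite[\S 3]{S1}, where it is deduced from the hard
Lefschetz theorem for the intersection cohomology of a projective toric
variety. The Betti numbers involved are computed in \cite{DL,Fie}. The general
case is proved in \cite{Ka1}. Only the rational case is needed to recover the
theorem of \cite{BM}.

\section{Relative $g$-numbers}

\begin{defn}[\cite{BM}]
The polynomials $g(P,F)=\sum g_i(P,F)q^i$, for $F\le P$, are determined by the
equations
\begin{equation}\label{reldef}
\sum_{F\le E\le P}g(E,F)\,g(P/E)=g(P).
\end{equation}
\end{defn}

The term with $E=P$ is $g(P,F)$, so \eqref{reldef} is a recursion on the
dimension of $P$. It begins with $g(F,F)=g(F)$. When $F$ is empty, its solution
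is $g(\emptyset,\emptyset)=1$ and $g(P,\emptyset)=0$ for $P\ne\emptyset$.

Here is the result to be proved. For rational $P$ it is the main theorem of
\cite{BM}, and for general $P$ it is due to \cite{BBFK,BL,Ka1}. We deduce it
from Theorem \ref{identity} in \S 4.

\begin{thm}\label{main}
For every polytope $P$, every face $F\le P$ and every $i$, we have
$g_i(P,F)\ge0$.
\end{thm}

\begin{cor}[Kalai's inequality]
For every polytope $P$ and every face $F\le P$, the polynomial
$g(P)-g(F)g(P/F)$ has nonnegative coefficients.
\end{cor}
\begin{proof}
By \eqref{reldef} it equals $\sum_{F<E\le P}g(E,F)g(P/E)$. Now apply Theorems
\ref{SK} and \ref{main}. If $P$ is rational, then $E$ and $P/E$ have rational
realizations, so the rational cases of these theorems suffice.
\end{proof}

\section{A degree bound and a recursion}

From now on, $F$ is a nonempty face of a $d$-dimensional polytope $P$. We first
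observe that the relative and ordinary $g$-numbers agree in the middle degree.

\begin{lemma}\label{degree}
We have $g_i(P,F)=g_i(P)$ for $i\ge d/2$. In particular, $g_i(P,F)=0$ for
$i>d/2$.
\end{lemma}
\begin{proof}
By induction on $d$, a term of \eqref{reldef} with $E\ne P$ has degree at most
\[\frac{\dim E}{2}+\frac{d-\dim E-1}{2}<\frac d2.\qedhere\]
\end{proof}

Next we relate $g(P,F)$ to the faces which do not contain $F$. Write
$g^*(P,F)=q^{d+1}g(P,F)(1/q)$, and put
\begin{align*}
a(P,F)&=g^*(P,F)-g(P,F),\\
b(P,F)&=\sum_{G\le P,\ G\not\ge F}(q-1)^{d-\dim G}g(G).
\end{align*}
(By \cite{Sta}, $a(P,F)/(q-1)$ is a local $h$-polynomial. We will not use this.)

\begin{prop}\label{recursion}
We have
\[\sum_{F\le E\le P}a(E,F)\,g^*(P/E)=b(P,F).\]
\end{prop}
\begin{proof}
Replace $q$ by $1/q$ in \eqref{reldef} and multiply by $q^{d+1}$. Since
$(\dim E+1)+(\dim P/E+1)=d+1$, we get
\[\sum_{F\le E\le P}g^*(E,F)\,g^*(P/E)=g^*(P)
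=\sum_{G\le P}(q-1)^{d-\dim G}g(G).\]
On the other hand, applying \eqref{DSeq} to each $P/E$ and then \eqref{reldef}
to each $G\ge F$ gives
\begin{align*}
\sum_{F\le E\le P}g(E,F)\,g^*(P/E)
&=\sum_{F\le E\le G\le P}(q-1)^{d-\dim G}g(E,F)\,g(G/E)\\
&=\sum_{F\le G\le P}(q-1)^{d-\dim G}g(G).
\end{align*}
Subtract the second equation from the first.
\end{proof}

\section{Subdirect sums}

Translate $P\subset\R^d$ so that the average of the vertices of $F$ is the
origin. Fix $m\ge0$, and let $\Delta\subset\R^m$ be the simplex with vertices
$e_1,\dots,e_m$ and $-(e_1+\dots+e_m)$; for $m=0$ it is the point $0$. Then a
face of $P$ contains the origin exactly when it contains $F$, and the only face
of $\Delta$ which contains the origin is $\Delta$.

\begin{defn}
Regard $\R^d$ and $\R^m$ as complementary coordinate subspaces of $\R^{d+m}$.
For $F\le E\le P$, let
\[\wh E=\conv(E\cup\Delta).\]
\end{defn}

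Note that $\wh P$ is rational if $P$ is. Since $E$ and $\Delta$ both contain
the origin, $\dim\wh E=\dim E+m$.

\begin{lemma}\label{faces}
The following list contains each face of $\wh P$ exactly once, and nothing
else:
\begin{enumerate}
\item[(a)] the polytopes $\wh E$, for $F\le E\le P$;
\item[(b)] the polytopes $\conv(G\cup S)$, for $G\le P$ with $G\not\ge F$ and
for $S<\Delta$, where $G$ and $S$ may be empty.
\end{enumerate}
The faces in {\rm (a)} are those which contain $\wh F$, and $E\mapsto\wh E$ is
an isomorphism of posets $[F,P]\cong[\wh F,\wh P]$. In {\rm (b)}, if $S$ has
$j$ vertices, then $\conv(G\cup S)$ is a $j$-fold pyramid over $G$.
\end{lemma}
\begin{proof}
Consider a linear functional $(\phi,\psi)$ on $\R^d\oplus\R^m$. Let $\alpha$
and $\beta$ be the maxima of $\phi$ on $P$ and of $\psi$ on $\Delta$, and let
$G$ and $S$ be the faces where they are attained. Then $\alpha,\beta\ge0$.
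Moreover $\alpha=0$ exactly when $G\ge F$, and $\beta=0$ exactly when
$S=\Delta$. The face of $\wh P$ on which $(\phi,\psi)$ is largest is
\[G\ \text{ if }\alpha>\beta,\qquad S\ \text{ if }\alpha<\beta,\qquad
\conv(G\cup S)\ \text{ if }\alpha=\beta.\]
It is of type (a) if $\alpha=\beta=0$, and of type (b) otherwise.

Conversely, we obtain $\wh E$ by taking $\psi=0$ and a functional $\phi$ which
is maximized exactly on $E$. We obtain a nonempty member of (b) by taking
$\phi$ and $\psi$ maximized exactly on $G$ and $S$, scaled to have maximum $1$;
if one of $G$ and $S$ is empty, we take the corresponding functional to be
zero. The empty face is the case $G=S=\emptyset$.

In (b), the vertices of $S$ are affinely independent and satisfy $\psi=1$, so
they are linearly independent. Each of them therefore lies outside the span of
$\R^d$ and the others, and adjoining them to $G$ one at a time forms a pyramid
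at every step. In particular, $G$ and $S$ can be recovered from the vertices of
$\conv(G\cup S)$ which lie in $\R^d$ and in $\R^m$. The faces in (b) miss the
origin, since the functional equals $1$ on them, so they do not contain
$\wh F$. The faces in (a) do contain $\wh F$. Finally, projection to $\R^d$
takes $\wh E$ onto $E$, which gives an order-preserving inverse to
$E\mapsto\wh E$.
\end{proof}

\begin{prop}\label{product}
We have $a(\wh P,\wh F)=(1+q+\dots+q^m)\,a(P,F)$.
\end{prop}
\begin{proof}
Let $c=1+q+\dots+q^m$. The sum $b(\wh P,\wh F)$ runs over the faces of type
(b). If $S$ has $j$ vertices, then $\conv(G\cup S)$ has dimension $\dim G+j$,
and its $g$-polynomial is $g(G)$ by Proposition \ref{pyramid}. Hence, by the
binomial theorem,
\[b(\wh P,\wh F)=b(P,F)\sum_{j=0}^m\binom{m+1}{j}(q-1)^{m-j}=c\,b(P,F).\]
Now apply Proposition \ref{recursion} to both sides. By Lemma \ref{faces},
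$\wh P/\wh E$ and $P/E$ have isomorphic face lattices, so we obtain
\[\sum_{F\le E\le P}\bigl(a(\wh E,\wh F)-c\,a(E,F)\bigr)\,g^*(P/E)=0.\]
The polytope $\wh E$ is the result of our construction for the pair $(E,F)$,
carried out in the linear span of $E$. So the terms with $E\ne P$ vanish by
induction on $d$. The remaining term is $a(\wh P,\wh F)-c\,a(P,F)$.
\end{proof}

It remains to choose $m$ and read off one coefficient.

\begin{thm}\label{identity}
Let $F$ be a nonempty face of a $d$-dimensional polytope $P$, and let
$0\le i\le d/2$. Form $\wh P$ using a simplex of dimension $m=d-2i$. Then
\[g_i(P,F)=g_{d-i}(\wh P).\]
\end{thm}
\begin{proof}
Put $k=d-i$, so that $\dim\wh P=2k$ and $k-m=i$. We compare the coefficients of
$q^k$ in Proposition \ref{product}, using Lemma \ref{degree} on each side. On
the left, the coefficient is
\[g_{k+1}(\wh P,\wh F)-g_k(\wh P,\wh F)=-g_k(\wh P).\]
On the right, it is
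\begin{align*}
\sum_{j=i}^{d-i}\bigl(g_{d+1-j}(P,F)-g_j(P,F)\bigr)
&=g_{d+1-i}(P,F)-g_i(P,F)\\
&=-g_i(P,F).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $F=\emptyset$ was computed in \S 2, so let $F$ be nonempty. For
$i>d/2$ we have $g_i(P,F)=0$ by Lemma \ref{degree}. For $0\le i\le d/2$,
Theorems \ref{identity} and \ref{SK} give $g_i(P,F)=g_{d-i}(\wh P)\ge0$. If $P$
is rational then so is $\wh P$, and only Stanley's case of Theorem \ref{SK} is
used.
\end{proof}

\begin{example}
Let $P$ be the $3$-cube, and let $F$ have dimension $0$, $1$, $2$ or $3$. The
recursion \eqref{reldef} gives $g_1(P,F)=1$, $2$, $3$ or $4$, respectively.
Here $m=1$, and $\wh P$ is a $4$-polytope whose $2$-faces are triangles and
quadrilaterals. If it has $v$ vertices, $e$ edges and $s$ quadrilaterals, then
$g_2(\wh P)=e+s-4v+10$ (see \cite[\S 1]{B}). By Lemma \ref{faces}, the triples
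$(v,e,s)$ in the four cases are
\[(9,24,3),\quad(10,27,5),\quad(10,28,5),\quad(10,28,6),\]
so $g_2(\wh P)=1$, $2$, $3$ or $4$, in agreement with Theorem \ref{identity}.
\end{example}

\end{document}
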